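\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Es}{\mathsf{E}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\Bs}{\mathsf{B}}
\newcommand{\ts}{\mathsf{t}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\cluster}{\mathcal{C}}
\newcommand{\mon}{\mathfrak{m}}
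\newcommand{\pc}{p_c^{(d)}}

\begin{document}

\title[Complete expansion of critical points for Hamming graphs]{Complete expansion of percolation critical points\\ for Hamming graphs, uniformly in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider bond percolation on the Hamming graph $H(d,n)$, which has $V=n^d$ vertices and degree $m=d(n-1)$, and let $\pc(\theta)$ be the edge probability at which the susceptibility equals $\theta V^{1/3}$. We prove that $\pc(\theta)$ has an asymptotic expansion to all orders in $m^{-1/3}$, with error bounds that are uniform in both $d$ and $n$. The expansion does not stop at the width $m^{-1}V^{-1/3}$ of the critical window. It begins with
\[
\pc(\theta)=\sum_{k=1}^{d}c_k(d)\,m^{-k}+f^{-1}(\theta)\,m^{-1}V^{-1/3}+O(m^{-2}V^{-1/3}+m^{-1}V^{-2/3}),
\]
where the $c_k$ are rational functions and $f$ is the scaling function of the Erd\H{o}s--R\'enyi susceptibility. We also compute $c_3$. Federico, van der Hofstad, den Hollander and Hulshof found $c_2$, and conjectured that an expansion exists down to the width of the window. The proof constructs approximate martingales for the exploration of a cluster.
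\end{abstract}

\maketitle

\noindent{\small {\it MSC 2020.} 60K35, 05C80, 82B43.

\noindent{\it Keywords and phrases.} Hamming graph, percolation, critical window, asymptotic expansion, perturbed test functions.}

\section{Introduction and main results}

\subsection{Percolation on the Hamming graph}
For $d\ge1$ and $n\ge2$, the Hamming graph $H(d,n)$ has vertex set $\{0,\dots,n-1\}^d$, and two vertices are adjacent when they differ in a single coordinate. It has $V=n^d$ vertices and degree $m=d(n-1)$. The case $d=1$ is the complete graph and the case $n=2$ is the hypercube. A \emph{line} in direction $i$ is a set of $n$ vertices that agree outside coordinate $i$.

Declare each edge open with probability $p$, independently. Let $\cluster(0)$ be the open cluster of the origin, and let $\chi(p)=\E_p|\cluster(0)|$ be the \emph{susceptibility}. Following Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{BCHSS1}, we fix $\theta\in(0,\infty)$ and define the critical point by
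\begin{equation}\label{e:pcdef}
\chi\big(\pc(\theta)\big)=\theta V^{1/3}.
\end{equation}
We disregard the finitely many graphs for which \eqref{e:pcdef} has no solution.

\subsection{Critical window}
By \cite{BCHSS1,BCHSS2}, $\pc(\theta)=m^{-1}+O(m^{-2}+m^{-1}V^{-1/3})$, where $m^{-1}V^{-1/3}$ is the width of the critical window. Federico, van der Hofstad, den Hollander and Hulshof \cite{FHHH} improved this, for fixed $d\ge2$, to
\begin{equation}\label{e:old}
\pc(\theta)=m^{-1}+\frac{2d^2-1}{2(d-1)^2}\,m^{-2}+O(m^{-3})+O(m^{-1}V^{-1/3}).
\end{equation}
This locates the window when $d\le6$. They conjectured that in every dimension finitely many further powers of $m^{-1}$ remove the error $O(m^{-3})$ (see also \cite{HH}), and they left open whether the coefficients are rational.

More is known for the two extreme cases. For the hypercube, van der Hofstad and Slade \cite{HS05,HS06} obtained an expansion to all orders in $1/d$. For the complete graph, Janson and Warnke \cite[Theorem 1.2 and the remarks after it]{JW} showed that
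\begin{equation}\label{e:f}
n^{-1/3}\chi\big(n^{-1}+(\lambda+o(1))n^{-4/3}\big)\to f(\lambda),\qquad\lambda\in\R,
\end{equation}
where $f$ is a smooth bijection from $\R$ to $(0,\infty)$ with $f'>0$. Blanc-Renaudie, Broutin and Nachmias \cite{BBN} proved that the large clusters of the hypercube and of products of complete graphs have the Erd\H{o}s--R\'enyi scaling limit. They work at $p=\pc(f(\lambda))$, a value that is only defined implicitly.

\subsection{Expansion of the critical point}
Our main result removes both error terms in \eqref{e:old}, as well as the assumption that $d$ is fixed:

\begin{thm}[Complete expansion]\label{thm:main}
There are functions $a_k(d,\theta)$, smooth in $\theta$, with the following property. For every $N\in\N$ and $\theta\in(0,\infty)$ there is a constant $C=C(N,\theta)$ such that, for all $d\ge1$ and all $n\ge2$,
\begin{equation}\label{e:main}
\Big|\pc(\theta)-\sum_{k=3}^{N-1}a_k(d,\theta)\,m^{-k/3}\Big|\le C\,m^{-N/3}.
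\end{equation}
\end{thm}

The second result identifies the expansion down to, and including, the scale of the window:

\begin{thm}[The leading terms]\label{thm:lead}
There are rational functions $c_k\in\Q(d)$, with $c_k$ finite at all integers $d\ge k$, such that for fixed $d\ge1$ and $\theta\in(0,\infty)$, as $n\to\infty$,
\begin{equation}\label{e:lead}
\pc(\theta)=\sum_{k=1}^{d}c_k(d)\,m^{-k}+f^{-1}(\theta)\,m^{-1}V^{-1/3}+O(m^{-2}V^{-1/3}+m^{-1}V^{-2/3}).
\end{equation}
The first three are $c_1=1$, $c_2(d)=\frac{2d^2-1}{2(d-1)^2}$ and
\begin{equation}\label{e:c3}
c_3(d)=\frac{d^3(5d^2-10d+2)}{2(d-1)^3(d-2)^2}-\frac{6d^5-3d^4+12d^3-11d^2+d+1}{6(d-1)^5}.
\end{equation}
\end{thm}

In particular, the conjecture of \cite{FHHH} holds with rational coefficients. (Its sum is printed with upper limit $\lfloor d/3\rfloor$. This should be $\lceil d/3\rceil$, as $c_3(7)\neq0$ shows.) Formula \eqref{e:lead} also makes the parametrization of \cite{BBN} explicit. The proof produces every coefficient in finitely many steps. We make no claim about convergence of the series.

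Uniformity allows a check of \eqref{e:c3}. As $d\to\infty$ we have $c_2(d)=1+2/d+O(d^{-2})$ and $c_3(d)=\frac32+O(d^{-1})$. Taking $n=2$ and $N=12$ in \eqref{e:main} gives $d^{-1}+d^{-2}+\frac72d^{-3}+O(d^{-4})$, which is the hypercube expansion of \cite{HS06}.

\subsection{Outline}
We explore $\cluster(0)$ one generation at a time. On the complete graph, the rescaled numbers of active and explored vertices are described by a Brownian motion with parabolic drift, as found by Martin-L\"of \cite{ML} and Aldous \cite{Ald}. On $H(d,n)$ these two numbers are not Markov, so we also record the densities of all finite patterns in the explored set. We correct for these densities order by order, in the manner of the perturbed test function method \cite{PSV}.

Section~\ref{s:pat} computes the effect of one step on the densities, and Section~\ref{s:apriori} shows that they stay small. Section~\ref{s:fixed} proves Theorem~\ref{thm:main} for fixed $d$, and Section~\ref{s:coef} proves Theorem~\ref{thm:lead}. Section~\ref{s:unif} establishes uniformity in $d$.

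\section{The exploration process and its pattern densities}\label{s:pat}

In Sections~\ref{s:pat}--\ref{s:coef} the dimension $d$ is fixed and $n$ is large. We put
\[
h=1/n,\qquad\vep=V^{-1/3},\qquad p=1-\e^{-\kappa h/d},\qquad\kappa\in[0,2].
\]
We fix an integer $N>2d$, which sets the accuracy, and let $\gamma=1/(8d)$ and $M=N/\gamma$. Constants may depend on $d$ and $N$.

\subsection{The exploration}
Let $I_t$ be the set of vertices at distance $t$ from $0$ in the graph of open edges. Let $R_t=\bigcup_{s<t}I_s$ and $D_t=I_t\cup R_t$. Then $(I_t,R_t)$ is a Markov chain. We write $(I,R)$ for the current state, use a prime for the next state, and write $\Es$ for the expectation over one step. We have $R'=D$, and $I'$ contains each vertex $x$ independently with probability
\begin{equation}\label{e:q}
q(x)=\big(1-\one_I(x)-\one_R(x)\big)\big(1-\e^{-\kappa\phi(x)}\big),\qquad\phi(x)=\frac1{dn}\sum_{i=1}^d|I\cap L_i(x)|,
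\end{equation}
where $L_i(x)$ is the line through $x$ in direction $i$. Set $z=\vep|I|$ and $r=\vep^2|R|$, so that $r'=r+\vep z$.

A state is \emph{good} if $z,r\le\log^2n$ and no line contains more than $n^{3/4}$ vertices of $D$. It is \emph{fair} if these bounds hold with an extra factor $3$. A function is \emph{negligible} if it is $O(n^{-N}\log^Cn)$ uniformly on good states, for some $C$. We write $\approx$ for equality up to a negligible function.

\subsection{Patterns}
\begin{defi}[Patterns and their densities]
A \emph{pattern} is a finite non-empty set $F\subset\N^d$ in which each point is marked \emph{active} or \emph{passive}. The \emph{labels} of a point $v$ are the pairs $(i,v_i)$. Patterns that differ by renaming labels within each coordinate are identified, and $b(F)$ is the number of labels of $F$ minus $d$. Two points are linked if they share a label, which defines the connected components of $F$. A pattern is active if it has an active point, and passive otherwise.

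Give each label an independent uniform value in $\{0,\dots,n-1\}$. This sends each point $v$ to a random vertex $\xi v$. The \emph{density} $\ts(F)$ is the probability that all active points are sent to $I$ and all passive points to $R$.
\end{defi}

Densities factorize over components. For connected $F$ define
\[
Y_F=\vep^{-2}\ts(F)\quad(F\text{ active}),\qquad Y_F=\vep^{-1}\ts(F)\quad(F\text{ passive}).
\]
The two one-point patterns give $z$ and $r$. Let $\Pcal$ be the set of connected patterns with at least two points. A \emph{monomial} is a product of the symbols $h$, $\vep$ and $Y_F$. Its \emph{weight} is the sum of the weights of its factors, where
\[
w(h)=2,\qquad w(\vep)=d+1,\qquad w(Y_F)=b(F).
\]
Only finitely many patterns have a given value of $b$.

\begin{lem}[High weight means small]\label{l:size}
Let $F\in\Pcal$. On fair states $Y_F\le n^{-\gamma b(F)}$, and $Y_F\le zn^{-\gamma b(F)}$ if $F$ is active. Hence monomials of weight at least $M$ are negligible.
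\end{lem}

\begin{proof}
Pick a point $v$ of $F$, active if possible. In some coordinate, $F$ has $j\ge b(F)/d$ labels besides that of $v$. Pick one point for each of these labels, and condition on the values of all other labels. The $j$ points are then independent, and each is uniform on a line. So $Y_F\le z(3n^{-1/4})^j$ if $F$ is active, and $Y_F\le r(3n^{-1/4})^j$ otherwise. Finally, $h\le n^{-2\gamma}$ and $\vep\le n^{-(d+1)\gamma}$.
\end{proof}

\subsection{One step of the exploration}
Write $G\succeq F$ if $G$ is obtained from $F$ by making a set of passive points active; sums over $G\succeq F$ run over these sets. For passive $F\in\Pcal$, the relation $\one_{R'}=\one_R+\one_I$ gives
\begin{equation}\label{e:passive}
Y_F'=Y_F+\vep\sum_{G\succeq F,\ G\neq F}Y_G.
\end{equation}
For active connected $F$, let $s_v$ be the number of labels of $v$ that belong to no other point, and put
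\[
\mu_F(\kappa)=\prod_{v\text{ active}}\frac{\kappa s_v}{d}.
\]
The one-point pattern has $\mu_F=\kappa$. If $F\in\Pcal$ then all $s_v<d$, so $\mu_F(\kappa)<1$ for $\kappa\le1$.

\begin{lem}[One-step expansion]\label{l:step}
Let $F_1,\dots,F_k$ be active connected patterns. Up to a negligible error, the joint cumulant of $Y'_{F_1},\dots,Y'_{F_k}$ under $\Es$ is $\vep^{k-1}$ times a finite $\Q[\kappa]$-linear combination of monomials. Each monomial has an active factor and weight at least $\sum_ib(F_i)$. Moreover, $\Es Y_F'\approx\As Y_F+\Bs Y_F$, where:
\begin{itemize}
\item[(a)] $\As Y_F$ is $\mu_F(\kappa)\sum_{G\succeq F}Y_G$ plus a combination of monomials $h^lY_G$ of weight larger than $b(F)$, with $G$ active and $l+b(G)\ge b(F)$.
\item[(b)] $\Bs Y_F$ is a combination of expressions $h^l\vep^{-2}\ts(G)$ with $G$ active and disconnected. Each is a monomial that contains $\vep$ and has weight larger than $b(F)$.
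\item[(c)] If $l=0$, then $G$ has at least as many points as $F$, and at least as many active points.
\end{itemize}
\end{lem}

We regard $\As Y_F$ and $\Bs Y_F$ as formal series, truncated at weight $M$ whenever they are evaluated. Both maps are extended linearly over functions of $\kappa$ and $h$.

\begin{proof}
Give the patterns disjoint labels. Each $Y'_{F_i}$ is $\vep^{-2}$ times the average over $\xi$ of
\[
\prod_{v\text{ active}}\one_{I'}(\xi v)\prod_{v\text{ passive}}(\one_I+\one_R)(\xi v).
\]
Expanding the second product only re-marks passive points. We treat the originally active points in two stages.

\emph{Coincidences.} By the Leonov--Shiryaev formula \cite{LS}, the cumulant of the products is a sum, over the partitions of these points that link all $k$ patterns together, of the product of the cumulants of the blocks. By independence, a block of size $j$ contributes zero unless $\xi$ sends it to a single vertex $x$. It then contributes the $j$-th cumulant of a Bernoulli variable with mean $q(x)$, which by \eqref{e:q} has the form
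\begin{equation}\label{e:block}
\big(1-\one_I(x)-\one_R(x)\big)\sum_{a\ge1}\gamma_{j,a}\big(\kappa\phi(x)\big)^a,\qquad\gamma_{j,a}\in\Q,\quad\gamma_{j,1}=1.
\end{equation}
Collapsing every block to a point identifies labels. If the number of labels drops by $l$, this gives a factor $h^l$. The partition links the $k$ patterns in every coordinate, so $l'=l-d(k-1)\ge0$, and $h^l=\vep^{3(k-1)}h^{l'}$.

\emph{Parents.} On good states $\phi\le n^{-1/4}$, so \eqref{e:block} may be truncated at a large $a$ with negligible error. Each factor $\phi(x)$ is an average over a direction $i$. It adds an active point, a \emph{parent}, which agrees with the block except for a new label in coordinate $i$. The first factor in \eqref{e:block} either erases the block or keeps it with one of the two marks. Repeated points merge if their marks agree, and give zero otherwise.

Let $g$ be the net gain of labels in this second stage. Every parent adds one label. A label disappears only if each point carrying it is an erased block whose parents all lie in the direction of that label. Thus $g$ is at least the number of parents minus the number of blocks, and $g\ge0$. Equality $g=0$ holds exactly when each block is erased and has one parent, in a direction where its label belongs to no other point.

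We obtain a combination of expressions $\vep^{-2k}h^l\ts(G)$, with $b(G)=\sum_ib(F_i)-l'+g$. If $G$ has $k_1\ge1$ active and $k_2$ passive components $G_j$, then this expression is
\[
\vep^{k-1}\cdot h^{l'}\vep^{2(k_1-1)+k_2}\prod_jY_{G_j}.
\]
Since $\sum_jb(G_j)=b(G)-d(k_1+k_2-1)$, the monomial after the dot has weight at least
\[
\sum_ib(F_i)+l'+g+(k_1+k_2-1).
\]
This proves the first claim. For $k=1$, collect the connected $G$ in $\As$ and the others in $\Bs$. If $l=0$ then all blocks are single points and each has its own parents, which gives (c). The weight equals $b(F)$ only if also $g=0$. Then $G\succeq F$ up to renaming labels, and each active point $v$ has $s_v$ choices of direction, each with coefficient $\kappa/d$. This gives (a) and (b).
\end{proof}

\subsection{A corrected count of the active vertices}
Let $\Rcal$ be the ring of rational functions of $\kappa$ over $\Q$ that have no pole in $[0,1]$.

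\begin{lem}[Linear corrector]\label{l:lin}
There are unique $\zeta_F,\Lambda\in\Rcal[[h]]$ such that the formal series $\hat Z=z+\sum_{F\in\Pcal\text{ active}}\zeta_FY_F$ satisfies
\[
\As\hat Z-\hat Z=\Lambda z.
\]
Moreover, $\Lambda=\kappa-1$ modulo $h$.
\end{lem}

\begin{proof}
Start from $\hat Z=z$. Treat the monomials $h^jY_F$ with $F\in\Pcal$ in order of increasing weight, and within each weight in order of decreasing number of passive points. If $c\,h^jY_F$ occurs in $\As\hat Z-\hat Z$, add $c\,h^jY_F/(1-\mu_F(\kappa))$ to $\hat Z$. By Lemma~\ref{l:step}(a), this removes the monomial and affects only later ones and multiples of $z$. Each step is forced. The last claim follows from Lemma~\ref{l:step}(c).
\end{proof}

By the implicit function theorem for formal series, $\Lambda(\kappa,h)=0$ has a unique solution $\kappa_*(h)\in1+h\Q[[h]]$. Let $\kappa_M(h)$ be its truncation at degree $M$. Let $Z$ be obtained from $\hat Z$ by substituting $\kappa_*$ and dropping all monomials of weight above $M$. By Lemma~\ref{l:size}, $Z=z(1+O(n^{-\gamma}))$ on fair states. Until the end of Section~\ref{s:fixed} we take
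\begin{equation}\label{e:kappa}
\kappa=\kappa_M(h)+\lambda\vep,
\end{equation}
and all estimates are uniform for $\lambda$ in a bounded interval.

\begin{defi}[Fast and slow terms]
Let $\Scal$ be the space of smooth functions on $[0,\infty)\times\R^2$ whose derivatives of every order grow at most polynomially. A \emph{term} is an expression $u(Z,r,\lambda)\,\mon$, where $u\in\Scal$ does not depend on $n$, and $\mon$ is a monomial in $h$, $\vep$ and $(Y_F)_{F\in\Pcal}$. Its weight is that of $\mon$. It is \emph{fast} if $\mon$ has an active factor. It is \emph{slow} if $\mon$ has no active factor and $u(0,\cdot,\cdot)=0$. We write $\Ical_w$ for an unspecified finite sum of fast and slow terms of weight at least $w$.
\end{defi}

A slow term can be written as $Zg(Z,r,\lambda)\mon$ with $g\in\Scal$. Multiplying $\Ical_w$ by a term of weight $w'$ gives $\Ical_{w+w'}$. Since $z=Z+\Ical_1$, every monomial of weight $w$ with an active factor, including the factor $z$, is of the form $\Ical_w$. On fair states $\Ical_1=o(z)$.

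\begin{lem}[Increments of $Z$]\label{l:incr}
Let $\Delta=Z'-Z$. Then
\[
\Es\Delta\approx\vep\big((\lambda-r)Z+\Ical_1\big),\qquad\Es\Delta^2\approx\vep(Z+\Ical_1),\qquad\Es\Delta^j\approx\vep^{\lceil j/2\rceil}\Ical_0\quad(j\ge3).
\]
\end{lem}

\begin{proof}
At $\lambda=0$, the difference $\As Z-Z$ is negligible by construction. Adding $\lambda\vep$ to $\kappa$ changes $\As Z$ by $\vep(\lambda z+\Ical_1)$. By Lemma~\ref{l:step}(b), $\Bs Z$ is a multiple of $\vep$, and the only monomial of weight zero that can occur in $\Bs Z/\vep$ is $zr$.

To find its coefficient, set $h=0$ and $\kappa=1$. By Lemma~\ref{l:step}(c) we may discard patterns with more than two points or more than one active point. For $\varnothing\ne S\subset[d]=\{1,\dots,d\}$, let $y_S=\vep^{-2}\ts(F_S)$, where $F_S$ consists of an active and a passive point that differ exactly in the coordinates in $S$. Then $y_{[d]}=\vep zr$, and $\As+\Bs$ acts by
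\[
z\mapsto z-\frac1d\sum_{i}y_{\{i\}},\qquad y_S\mapsto\frac1d\sum_iy_{S\cup\{i\}}\quad(S\ne[d]).
\]
So the coefficients of the $y_S$ in $(\As+\Bs)Z-Z$ add up to $-1$. Those with $S\neq[d]$ vanish by Lemma~\ref{l:lin}. Hence $zr$ has coefficient $-1$, which proves the first claim.

By Lemma~\ref{l:step}, the cumulant of $\Delta$ of order $k\ge2$ is $\approx\vep^{k-1}\Ical_0$. The variance is $\approx\vep(z+\Ical_1)$, because its part of lowest weight comes from the variance $\vep^2\sum_xq(x)(1-q(x))$ of $z'$. The other two claims follow by expressing moments through cumulants.
\end{proof}

\section{Bounds on the exploration}\label{s:apriori}

In this section we show that it is enough to work on good states.

\begin{prop}[The exploration stays good]\label{p:good}
Assume \eqref{e:kappa}. From a good state, the next state is fair with probability at least $1-\e^{-n^c}$. Moreover, all states $(I_t,R_t)$ are good with probability at least $1-\e^{-c\log^2n}$. Here $c>0$ is a constant.
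\end{prop}

\begin{proof}
\emph{Step 1: a single step.} From a good state, $|I'|$ is a sum of independent indicators with mean at most $\kappa|I|$, and $(\kappa-1)z=o(1)$. The number of vertices of $I'$ in a given line has mean at most $\kappa n^{3/4}$. By Bernstein's inequality, with probability at least $1-\e^{-n^c}$ we have $z'\le z+\frac12$ and the next state is fair. Call such a step \emph{regular}. In a regular step $\Delta\le1$.

\emph{Step 2: lines.} Let $Q$ be a subgraph obtained by fixing $d-j$ coordinates, with $1\le j<d$. Let $Q^+$ range over the $d-j$ subgraphs obtained by freeing one of these coordinates. By \eqref{e:q},
\[
\sum_{x\in Q}q(x)\le\frac\kappa d\Big(j|I\cap Q|+h\sum_{Q^+}|I\cap Q^+|\Big).
\]
For $\eta>0$, the process $\exp\big(\eta|D_t\cap Q|-(\e^\eta-1)\sum_{s<t}\sum_{x\in Q}q_s(x)\big)$ is a supermartingale. Fix $\eta$ so small that $\kappa(\e^\eta-1)(d-1)/\eta\le d-\frac12$ for large $n$. By the maximal inequality and a union bound, with probability at least $1-\e^{-c\log^2n}$ we have, for all $Q$ and $t$,
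\[
|D_t\cap Q|\le C\Big(\log^2n+h\sum_{Q^+}|D_t\cap Q^+|\Big).
\]
By downward induction on $j$, every line then contains at most $C(\log^2n+n|D_t|/V)$ vertices of $D_t$. For a fair state this is less than $n^{3/4}$.

\emph{Step 3: the variables $z$ and $r$.} Let $\psi=\exp(Z+H(r))$ with $H(r)=\frac12(r-\lambda-1)^2$. Consider a good state with $I\ne\varnothing$. Since $z\ge\vep$, negligible errors are $o(\vep z)$. Using Lemma~\ref{l:incr} and the bound $\e^x\one_{x\le1}\le1+x+\frac34x^2$, we get
\[
\Es\big[\e^\Delta\one_{\Delta\le1}\big]\le\exp\big(\vep z(\lambda-r+\tfrac34+o(1))\big).
\]
Also $H(r')-H(r)=\vep z(r-\lambda-1+o(1))$. So $\psi$, killed at the first irregular step and stopped at the first state that is not good, is a supermartingale. Its initial value is $O(1)$.

There are at most $V$ steps. Outside the exceptional events of Steps 1 and 2, a first state that is not good is reached by regular steps and has $\max(z,r)>\log^2n$. There $\psi\ge\exp(\frac12\log^2n)$, and the maximal inequality completes the proof.
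\end{proof}

\section{The expansion in fixed dimension}\label{s:fixed}

We construct a function $U$ with $\Es U'-U\approx-\vep z$, whose initial value is then close to $\vep^2\chi$. Section~\ref{ss:pde} solves the limiting equation, Section~\ref{ss:corr} adds the corrections, and Section~\ref{ss:fixed} draws the conclusion.

\subsection{The limiting equation}\label{ss:pde}
Define
\[
\Gcal=\tfrac12\partial_z^2+(\lambda-r)\partial_z+\partial_r.
\]
Let $B$ be a standard Brownian motion, and let $T$ be the time at which $X_s=z+B_s+(\lambda-r)s-s^2/2$ hits $0$. For $g\in\Scal$ put $\Kcal g(z,r,\lambda)=\E\int_0^Tg(X_s,r+s,\lambda)\,ds$.

\begin{lem}[Solvability in $\Scal$]\label{l:pde}
If $g\in\Scal$, then $u=\Kcal g$ lies in $\Scal$, vanishes at $z=0$, and satisfies $\Gcal u=-g$.
\end{lem}

\begin{proof}
Replace the variable $r$ by $\ell=\lambda-r$. Then $\Gcal=\frac12\partial_z^2+\ell\partial_z-\partial_\ell$, and $\lambda$ is merely a parameter of $g$. For $s\ge8(1+|\ell|+\sqrt z)$,
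\begin{equation}\label{e:tail}
\P(T>s)\le\P(B_s>s^2/4)\le\e^{-s^3/32}.
\end{equation}
So $u$ grows at most polynomially, $u\to0$ as $z\downarrow0$, and $\partial_\lambda^ku=\Kcal\partial_\lambda^kg$. It therefore suffices to bound derivatives in $z$ and $\ell$. In the variables $(z+\ell^2/2,\ell)$, the operator $\Gcal$ is the heat operator. By the strong Markov property and interior regularity for the heat equation, $u$ is smooth for $z>0$ and solves $\Gcal u=-g$ there.

By the Cameron--Martin formula,
\[
u(z,\ell+\delta)=\E\int_0^Tg(X_s,\ell+\delta-s)\,\e^{\delta B_s-\delta^2s/2}\,ds.
\]
By \eqref{e:tail} we may differentiate at $\delta=0$, and every $u_j=\partial_\ell^ju$ grows at most polynomially. The equation gives
\[
\partial_z(\partial_zu_j+2\ell u_j)=2\big(u_{j+1}-\partial_\ell^jg-j\,\partial_zu_{j-1}\big).
\]
By induction on $j$, the function $\partial_zu_j+2\ell u_j$ has a polynomially bounded $z$-derivative. Its integral over $[z,z+1]$ is polynomially bounded as well, and hence so is $\partial_zu_j$. Differentiating the last display bounds all higher derivatives. These bounds also give smoothness up to $z=0$.
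\end{proof}

\subsection{Correctors}\label{ss:corr}
We let every term be zero on states that are not fair, and write $\mathsf LU=\Es U'-U$.

\begin{lem}[Action of $\mathsf L$ on a term]\label{l:term}
Let $u\mon$ be a term of weight $w$.
\begin{itemize}
\item[(a)] If it is fast, then $\mathsf L(u\mon)\approx-(1-\mu)u\mon+\Phi+\Ical_{w+1}$. Here $\mu<1$ is the product of $\mu_F(1)$ over the active factors of $\mon$, and $\Phi$ is a sum of fast terms of weight $w$ whose patterns have fewer passive points in total than those of $\mon$.
\item[(b)] If it is slow, then $\mathsf L(u\mon)\approx\vep\big(Z(\Gcal u)\mon+\Phi+\Ical_{w+1}\big)$, where $\Phi$ is a sum of fast terms of weight $w$.
\end{itemize}
\end{lem}

\begin{proof}
Replace $u(Z+\Delta,r+\vep z,\lambda)$ by its Taylor polynomial of degree $2J-1$ in $(\Delta,\vep z)$. If the next state is fair, the error is at most $(|\Delta|+\vep z)^{2J}\log^Cn$. By Lemma~\ref{l:incr} its mean is negligible for large $J$. Next states that are not fair contribute negligibly by Proposition~\ref{p:good}, because the Taylor polynomial and $\mon'$ are always $O(n^C)$.

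(a) Use \eqref{e:passive} for the passive factors of $\mon'$. Express the joint moments of $\Delta$ and the active factors $Y'_F$ through cumulants. By Lemmas~\ref{l:step} and~\ref{l:incr}, any contribution that involves $\Delta$, $\vep z$, the sum in \eqref{e:passive}, or a cumulant of order at least two is $\approx\vep\Ical_w$, and so has weight at least $w+1$. What remains is $u\mon$ with each active $Y_F$ replaced by $\Es Y_F'\approx\mu_F(1)\sum_{G\succeq F}Y_G+\Ical_{b(F)+1}$.

(b) Now $\mon'$ is determined by the current state, and by \eqref{e:passive} it equals $\mon+\vep(\Phi+\Ical_{w+1})$. By Lemma~\ref{l:incr}, the Taylor polynomial has mean $\approx u+\vep(Z\Gcal u+\Ical_1)$. Multiply the two expressions.
\end{proof}

\begin{prop}[An approximate martingale]\label{p:U}
Let $u_0=\Kcal1$. There is $U=u_0(Z,r,\lambda)+\Ical_1$ with $\mathsf LU\approx-\vep z$.
\end{prop}

\begin{proof}
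We show by induction on $w\ge1$ that we can achieve $\mathsf LU+\vep z\approx\vep\Ical_w$. The case $w=M$ is the claim. For $w=1$ take $U=u_0$ and apply Lemma~\ref{l:term}(b), noting that there are no fast terms of weight zero.

Suppose that the statement holds for $w$. For each slow term $Zg\mon$ of weight $w$ in $\Ical_w$, add the slow term $(\Kcal g)\mon$ to $U$. By Lemmas~\ref{l:pde} and~\ref{l:term}(b), this removes it and creates only fast terms of weight $w$ and terms of higher weight. Next take the fast terms $u\mon$ of weight $w$ in order of decreasing number of passive points, and add $\vep u\mon/(1-\mu)$ to $U$. By Lemma~\ref{l:term}(a), all of them are removed after finitely many steps.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for fixed $d$}\label{ss:fixed}
Stop the exploration when $I_t$ is empty or the state is not good. This takes at most $V$ steps. The function $U$ vanishes when $I=\varnothing$, and it is bounded by a power of $\log n$. Since $\sum_t\vep z_t=\vep^2|\cluster(0)|$, Propositions~\ref{p:good} and~\ref{p:U} give
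\[
U(\{0\},\varnothing)=\vep^2\chi(p)+O(Vn^{-N}\log^Cn).
\]
In the initial state $z=\vep$ and $r=0$. For $F\in\Pcal$ we have $Y_F=\vep h^{b(F)}$ if all points of $F$ are active, and $Y_F=0$ otherwise. So $Z/\vep$ is a polynomial in $h$ with constant term $1$. Every term of $U$ is therefore divisible by $\vep$, and
\begin{equation}\label{e:Psi}
V^{-1/3}\chi(p)=\Psi(\lambda,h,\vep)+O(n^{2d-N}),
\end{equation}
where $\Psi$ is smooth for $\lambda\in\R$ and small $h,\vep\ge0$, and $\Psi(\lambda,0,0)=\partial_zu_0(0,0,\lambda)$. This last function does not depend on $d$. Taking $d=1$ and comparing with \eqref{e:f}, we see that it is $f$.

As $f'>0$, the equation $\Psi=\theta$ has a smooth solution $\lambda(\theta,h,\vep)$ for small $h,\vep$, with $\lambda(\theta,0,0)=f^{-1}(\theta)$. Since $\chi$ is increasing, \eqref{e:Psi} yields
\begin{equation}\label{e:pcsmooth}
\pc(\theta)=1-\exp\Big(-\frac hd\big(\kappa_M(h)+\vep\lambda(\theta,h,\vep)\big)\Big)+O(n^{2d-N}).
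\end{equation}
Both $h=d/(m+d)$ and $\vep=h^{d/3}$ are smooth functions of $m^{-1/3}$. Taylor's theorem gives an expansion in $m^{-1/3}$ with error $O(m^{2d-N})$, whose coefficients are smooth in $\theta$. Here $N$ is arbitrary, and asymptotic expansions are unique. This defines the $a_k(d,\theta)$ and proves \eqref{e:main} with a constant that may depend on $d$. \qed

\section{The coefficients: proof of Theorem~\ref{thm:lead}}\label{s:coef}

Define $c_k(d)$ by the identity of formal series
\begin{equation}\label{e:ck}
\sum_{k\ge1}c_k(d)m^{-k}=1-\e^{-\kappa_*(h)h/d},\qquad h=\frac d{m+d}.
\end{equation}
Then \eqref{e:lead} follows from \eqref{e:pcsmooth}. It remains to prove rationality in $d$ and to compute $c_2$ and $c_3$.

\subsection{Rationality}
Let $d\ge k$. The coefficient $c_k(d)$ depends only on $\Lambda$ modulo $h^k$. By Lemma~\ref{l:step}(a), we may compute this modulo all $h^jY_F$ with $j+b(F)\ge k$. By symmetry, we may also identify patterns that differ by a permutation of the coordinates.

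A pattern with $b(F)<k$ is constant in some coordinate, so it is connected. Once their constant coordinates are deleted, these patterns form a finite list that does not depend on $d$. In the proof of Lemma~\ref{l:step}, each parent carries a factor $\kappa/d$. The number of ways to choose $a$ distinct directions among $d-j$ constant coordinates is the falling factorial $(d-j)_a$. So the entries of $\As$ are polynomials in $\kappa/d$, $d$ and $h$.

Lemma~\ref{l:lin} divides only by the quantities $1-\prod_v(\kappa s_v/d)$, where $s_v<k$ does not depend on $d$. These do not vanish at $\kappa=1$ when $d\ge k$. Hence $c_k(d)$ is given, for all $d\ge k$, by a single rational function.

\subsection{Reduction to the subcritical phase}
Fix $\kappa\in(0,1)$, and let $Z$ now be the truncation of $\hat Z$ at this $\kappa$. By branching process domination, $|\cluster(0)|$ has an exponential tail, uniformly in $n$. In particular all states are good, except with probability $\e^{-c\log^2n}$. An active disconnected pattern $G$ has $\vep^{-2}\ts(G)\le z|D|/V$, so Lemmas~\ref{l:step} and~\ref{l:lin} give $\Es Z'-Z\approx\Lambda z+O(z|D|/V)$.

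Sum this over the exploration. The initial value of $Z/\vep$ is a truncation of a series $\Gamma\in1+h\Rcal[[h]]$, and we obtain
\begin{equation}\label{e:sub}
1/\chi=-\Lambda/\Gamma+O(h^d).
\end{equation}
Thus, up to order $h^{d-1}$, the expansion of $1/\chi$ has coefficients in $\Rcal$, and $\kappa_*$ is its formal root. Being rational, the coefficients can be computed for small $\kappa$. We write $t=\kappa/d$, so that $p=1-\e^{-th}$.

\subsection{A single line}
Let $S$ be the size of the cluster of a vertex in $K_n$, and let $s_j=\E S^j$. Given $k$ other vertices, the expectation of $(1-p)^{-kS}$ on the event that the cluster avoids them is $1$, as we see by deleting these vertices. Summing over their choices gives the identity $\E[(n-S)_k\,\e^{kthS}]=(n-1)_k$, which is due to Ball \cite{Ball}. With $A=n-(n-S)\e^{thS}$, the cases $k=1,2$ read
\[
\E A=1,\qquad\E A^2=1+\E\big[(n-A)(\e^{thS}-1)\big].
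\]
Expanding in $h$, we get
\begin{align*}
(1-t)s_1+h\big(t-\tfrac12t^2\big)s_2+h^2\big(\tfrac12t^2-\tfrac16t^3\big)s_3&=1+O(h^3),\\
(1-t)^2s_2+h(1-t)(2t-t^2)s_3&=1+ts_1+h\big(\tfrac32t^2-t\big)s_2+O(h^2).
\end{align*}
Moreover, $s_3$ tends to $(1+2t)/(1-t)^5$, the third moment of the total progeny of a Poisson($t$) branching process. Solving, we find
\[
s_2=\frac1{(1-t)^3}-\frac{t(6+3t-2t^2)}{2(1-t)^6}\,h+o(h),\qquad\frac1{s_1}=1-t+\alpha h+\beta h^2+o(h^2),
\]
where
\[
\alpha(t)=\frac{t(2-t)}{2(1-t)^2},\qquad\beta(t)=-\frac{t^2(9+4t-5t^2+t^3)}{6(1-t)^5}.
\]

\subsection{Cycles that use two directions}
Let $\mathbb T$ be the tree of lines: each vertex lies in $d$ copies of $K_n$, one for each direction, and every cycle lies in one copy. It covers $H(d,n)$. Its clusters are the line-wise branching process of \cite{FHHH}, so its susceptibility satisfies $1/\chi_{\mathbb T}=d/s_1-(d-1)$. We claim that, for small $t$,
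\begin{equation}\label{e:plane}
\frac1\chi=\frac1{\chi_{\mathbb T}}+\binom d2\omega(t)h^2+o(h^2),\qquad\omega(t)=\sum_{\ell\ge4}\frac{\ell+1}2W_\ell\,t^\ell,
\end{equation}
where $W_\ell=2^\ell-2-\ell(\ell-1)$ counts the binary words of length $\ell$ that have at least four runs when read cyclically.

By inclusion-exclusion, on either graph $\P(0\leftrightarrow x)=\sum_Gc(G,x)p^{e(G)}$. The sum is over connected subgraphs $G$ containing $0$ and $x$, and $e(G)$ is the number of edges. Here $|c(G,x)|\le2^{e(G)}$, and $c(G,x)=0$ unless $G$ is a union of self-avoiding paths from $0$ to $x$. The subgraphs of $\mathbb T$ that project injectively correspond to the subgraphs of $H(d,n)$ whose cycles all lie in lines. These cancel in $\chi-\chi_{\mathbb T}$.

Each remaining subgraph of $H(d,n)$ has a spanning unicyclic subgraph whose cycle uses at least two directions. Each remaining subgraph of $\mathbb T$ has a spanning tree containing a path that projects to a closed walk in at least two directions. There are at most $d^\ell n^{\ell-j}$ closed walks of length $\ell$ from a given vertex that use $j$ directions, since the last step in each direction is forced. Additional edges on $v$ vertices contribute a factor at most $(1+2p)^{vm}\le C^v$. So the remaining subgraphs with $v$ vertices contribute at most $(Ct)^{v-1}h^2$, and we may take the limit of $h^{-2}(\chi-\chi_{\mathbb T})$ separately for each $v$.

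In this limit there are no additional edges, and only $j=2$ survives. If the word of directions has two cyclic runs, then the closed walk contains a closed walk within a line, so it is neither a cycle nor the image of a self-avoiding path. Every other word gives $(1+o(1))n^{\ell-2}$ closed walks, almost all of which are cycles. Two kinds of subgraph are left:
\begin{itemize}
\item in $\mathbb T$, a path with a segment that projects to such a cycle, for which $c=1$;
\item in $H(d,n)$, such a cycle with paths to $0$ and to $x$ attached at distinct vertices, for which $c=-1$. Relative to oriented cycles, this carries a factor $(\ell-1)/2$.
\end{itemize}
In both cases the two outer paths contribute $(1-dt)^{-2}$. Hence $\chi-\chi_{\mathbb T}=-\binom d2\omega h^2(1-dt)^{-2}+o(h^2)$. Since $\chi_{\mathbb T}\to(1-dt)^{-1}$, this proves \eqref{e:plane}.

Summing the series gives
\[
\omega(t)=\frac12\Big(1+\frac1{(1-2t)^2}-\frac2{(1-t)^2}-\frac{6t^2}{(1-t)^4}\Big),\qquad\omega(1/d)=\frac{5d^2-10d+2}{(d-1)^4(d-2)^2}.
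\]
Let $d\ge3$. By \eqref{e:sub} and \eqref{e:plane}, $t=\kappa_*/d$ solves $1-dt+d\alpha h+(d\beta+\binom d2\omega)h^2=0$ modulo $h^3$. Therefore
\[
\frac{\kappa_*}d=\frac1d+\alpha h+\Big(\alpha\alpha'+\beta+\frac{d-1}2\omega\Big)h^2+O(h^3),
\]
with all functions evaluated at $t=1/d$. Inserting this into \eqref{e:ck}, we find $c_1=1$, $c_2=d^2\alpha-d-\frac12$ and
\[
c_3=d^2+d+\tfrac16-(2d^3+d^2)\alpha+d^3\Big(\alpha\alpha'+\beta+\frac{d-1}2\omega\Big).
\]
These simplify to the expressions in Theorem~\ref{thm:lead}. \qed

\section{Uniformity in the dimension}\label{s:unif}

When $d$ is large, $V^{-1/3}$ is smaller than any prescribed power of $m^{-1}$, and only the linear corrector is needed. However, $1/n$ need not be small, so we must rebuild the corrector in powers of $1/m$. We prove the following:

\begin{prop}[Large dimensions]\label{p:unif}
There is an absolute constant $C_0$ with the following property. For every large $K$ there are $d_0$ and polynomials $\nu_d$, whose degrees and coefficients are bounded uniformly in $d\ge d_0$, such that
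\[
|m\pc(\theta)-\nu_d(1/m)|\le m^{C_0-K}
\]
for all $d\ge d_0$ and $n\ge2$ with $m\ge m_0(K,\theta)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} subject to Proposition~\ref{p:unif}]
Take $K\ge C_0+N/3$. The finitely many $d<d_0$ are covered by Section~\ref{ss:fixed}, and only finitely many graphs have $m<m_0$. For $d\ge d_0$, let $n\to\infty$ with $d$ fixed. By uniqueness of asymptotic expansions, the sum in \eqref{e:main} is the part of $m^{-1}\nu_d(1/m)$ of order larger than $m^{-N/3}$. The remaining part is $O(m^{-N/3})$, uniformly in $d$.
\end{proof}

In the rest of this section $\nu=mp$, and estimates are uniform in $d\ge d_0$ and $n\ge2$ as $m\to\infty$. By increasing $d_0$, we can make $V$ larger than any given power of $m$.

\subsection{The corrector}
A \emph{shape} is an active pattern, taken up to permutation of the coordinates and with its constant coordinates ignored. Let $X_F$ be $m^{-b(F)}$ times the number of subsets of $D$ that have shape $F$, when $I$ is marked active and $R$ passive. The one-point shape gives $|I|$. We give $X_F$ weight $b(F)$, and $1/m$ weight $2$.

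To compute $\Es X_F'$, sum over the copies of $F$ in $H(d,n)$. Insert $\one_I+\one_R$ at each passive point, and at each of the $a$ active points $v$ insert
\[
q(v)=\big(1-\one_I(v)-\one_R(v)\big)\sum_{S}(-1)^{|S|-1}p^{|S|}\prod_{y\in S}\one_I(y),
\]
where $S$ runs over the non-empty sets of neighbours of $v$, called its parents. Multiply out. For a given summand, let $e\ge a$ be the number of parent--child pairs, let $G$ be the marked set of vertices that carry an indicator, and let $W=F\cup G$. Each parent adds at most one label to $F$, and each point of $W\setminus G$ adds at most one label to $G$. Hence
\[
l=b(F)+e-b(W)\ge0,\qquad g=b(G)+e-b(W)\ge e-a\ge0.
\]

Group the summands into orbits under permutations of the coordinates and of the values in each coordinate. Suppose that $W$ has $j$ non-constant coordinates, with $\ell_1,\dots,\ell_j$ labels. Then the orbit has size $V(d)_j\prod_i(n-1)_{\ell_i-1}$, times a constant that depends on neither $d$ nor $n$. The same formula applies to $G$. So the number of summands in the orbit with a given $G$ is a constant times a product of $b(W)-b(G)$ factors. Each factor has one of the forms
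\[
(d-i)(n-1)=m\Big(1-\frac id\Big),\qquad n-i=m\Big(\frac1d-\frac{i-1}m\Big),
\]
the first occurring once for each coordinate that is constant on $G$ but not on $W$. Thus the orbit contributes $\nu^em^{-l}X_G$ times a fixed polynomial in $1/d$ and $1/m$. Its weight is at least
\[
2l+b(G)=b(F)+l+g.
\]
If $l=g=0$, then each active point has a single parent, this parent brings a new label, and the label that it replaces belongs to no other point of $F$. So $G\succeq F$. For the one-point shape the coefficient is $\nu$. For every other shape only factors $n-i$ occur, so the coefficient is $O(1/d)$ modulo $1/m$.

For $d\ge d_0$ we can therefore repeat the elimination in Lemma~\ref{l:lin} up to weight $2K$, starting from $|I|$ and $\nu=1$, with all denominators at least $\frac12$. When a monomial $c\,m^{-j}|I|$ occurs, we remove it by subtracting $c\,m^{-j}$ from $\nu$. This produces a polynomial $\nu_d=\nu_d(1/m)$ as in Proposition~\ref{p:unif}, and a finite sum
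\[
Z=|I|+\sum_{|F|\ge2}\zeta_FX_F
\]
with bounded coefficients, such that at $\nu=\nu_d$ only monomials of weight above $2K$ remain in $\Es Z'-Z$. The linear coefficient of $\nu_d$ does not depend on $K$. So $|\nu_d-1|\le C_1/m$ for large $m$, with $C_1$ absolute.

By the Bonferroni inequalities, the error made in restricting to $|S|\le2K+1$ is also bounded by a finite combination of monomials of weight above $2K$. Let $\rho$ be the largest diameter of the finitely many shapes that have appeared, and let $s=\lceil\log^2m\rceil$. Call a state \emph{sparse} if every ball of radius $\rho$ in $H(d,n)$ centred in $I$ contains at most $s^4$ vertices of $D$. On sparse states, a monomial of weight $w$ is at most $m^{-w/2}|I|\log^Cm$. Hence, for $\nu\le2$,
\begin{equation}\label{e:drift}
\Es Z'-Z=|I|\big((\nu-\nu_d)(1+o(1))+o(m^{-K})\big)\qquad\text{on sparse states}.
\end{equation}
On all states, $|\Es Z'-Z|\le(m|D|)^C$ with $C=C(K)$.

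\subsection{Sparseness}
Let $\mathbf p^j(x)$ be the probability that simple random walk from $0$ is at $x$ after $j$ steps. The walk has eigenvalues $1-in/m\le1-i/d$, with multiplicities $\binom di(n-1)^i\le m^i$, for $0\le i\le d$. The spectrum is symmetric for $n=2$, and bounded below by $-\frac12$ for $n\ge3$. At most $2^{0.82d}(n-1)^{d/4}\le V^{5/6}$ eigenvalues exceed $\frac34$. Bounding $\mathbf p^j$ by the average of the $j$-th absolute powers of the eigenvalues, we get
\begin{equation}\label{e:rw}
\max_x\mathbf p^s(x)\le(3/4)^s+2V^{-1/6},\qquad\max_x\mathbf p^u(x)\le4/V\quad\text{for }u=\lceil2d\log m\rceil.
\end{equation}
We also use the tree-graph inequality of Aizenman and Newman \cite{AN}:
\begin{equation}\label{e:tg}
\E|\cluster(0)|^k\le(2k-3)!!\,\chi^{2k-1}.
\end{equation}

\begin{lem}[The exploration stays sparse]\label{l:sparse}
Fix $B$, and let $d_0$ be large in terms of $B$ and $K$. If $\nu\le\nu_d$ and $\chi\le m^K$, then all states are sparse with probability at least $1-m^{-B}$.
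\end{lem}

\begin{proof}
By \eqref{e:tg} we may restrict to times $t\le m^{2K+1}$ with $|D_t|\le m^{2K+1}$. Given the state at time $t$, the next $s$ generations can be embedded in independent branching random walks, one from each vertex of $I_t$, in which a particle puts a child on each neighbour with probability $p$. Note that $\nu^s\le2$.

Consider the pairs $(x,y)$ at distance at most $\rho$, where $y$ is a particle of generation $s$, and $x$ is either a vertex of $D_t$ or a particle of generation at most $s$ in another family. The expected number of such pairs is at most $Cs|D_t|^2(m+1)^\rho\max_x\mathbf p^s(x)$. By \eqref{e:rw}, this is below any prescribed power of $1/m$ when $d_0$ is large. If there is no such pair, then a ball of radius $\rho$ centred in $I_{t+s}$ meets $D_{t+s}$ in only one family. The set $D_s$ also lies in a single family.

It remains to bound the size of a family. Let $N_j$ be the size of its $j$-th generation. The logarithmic moment generating function of the offspring law is at most $\nu(\e^x-1)\le(1+3/s)x$ for $0\le x\le1/s$. Hence $\E\exp(\e^{-3}N_j/s)\le\e$ for $j\le s$. So the first $s$ generations contain more than $s^4$ particles with probability at most $\e^{-cs^2}$. A union bound over times and families completes the proof.
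\end{proof}

\subsection{Proof of Proposition~\ref{p:unif}}
Let $p_0$ be the largest $p$ with $mp\le\nu_d$ and $\chi(p)\le m^K$. At $p=p_0$, sum $\Es Z'-Z$ over the exploration, during which $Z$ goes from $1$ to $0$. By Lemma~\ref{l:sparse} with $B$ large, \eqref{e:tg} and the Cauchy--Schwarz inequality, the states that are not sparse contribute $o(1)$. So \eqref{e:drift} gives
\[
1+o(1)=\chi(p_0)\big((\nu_d-mp_0)(1+o(1))+o(m^{-K})\big).
\]
This rules out $mp_0=\nu_d$. Hence $\chi(p_0)=m^K$ and $mp_0=\nu_d-(1+o(1))m^{-K}$. In particular $p_0\le\pc(\theta)$.

To bound $\pc(\theta)-p_0$, let $\tau(x)=\P_p(0\leftrightarrow x)$ and $\nabla=(\tau*\tau*\tau)(0)$, and write $p=1-\e^{-\beta/m}$. Hutchcroft \cite[Theorem 1.1]{Hut} proved that, on a connected unimodular transitive graph of degree $m$, and whenever $\chi$ is finite,
\begin{equation}\label{e:hut}
\frac{d\chi}{d\beta}\ge\frac{\chi(\chi-\nabla)}{3\beta^2\nabla^2}.
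\end{equation}
Let $p_1$ be the smaller of $\pc(\theta)$ and $m^{-1}+(C_1+1)m^{-2}$, and let $p\in[p_0,p_1]$. Split an open path after $u$ steps. The BK inequality and \eqref{e:rw} give
\[
\tau(x)\le\sum_{j<u}\nu^j\mathbf p^j(x)+\frac{4\nu^u\chi}V,\qquad\text{and so}\qquad\nabla\le\Big(\sum_{j<u}\nu^j\Big)^3+\frac{12\nu^u\chi^3}V.
\]
Since $u\le3m\log m$ and $\chi^3\le\theta^3V$, we have $\nabla\le m^{C_2}$ for large $m$, with $C_2$ absolute.

Take $K>2C_2+2$. Then $\chi\ge m^K\ge2\nabla$ and $\beta\le2$ on $[p_0,p_1]$, so \eqref{e:hut} gives $-\frac{d}{d\beta}\chi^{-1}\ge\frac1{24}m^{-2C_2}$. Integrating, we obtain $m(p_1-p_0)\le24m^{2C_2-K}$. This forces $p_1=\pc(\theta)$, and the proposition follows with $C_0=2C_2+1$. \qed

\begin{thebibliography}{99}
\small
\bibitem{AN} M.~Aizenman and C.~M.~Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.}, 36:107--143, 1984.

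\bibitem{Ald} D.~Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. \emph{Ann. Probab.}, 25:812--854, 1997.

\bibitem{Ball} F.~Ball. A unified approach to the distribution of total size and total area under the trajectory of infectives in epidemic models. \emph{Adv. Appl. Probab.}, 18:289--310, 1986.

\bibitem{BBN} A.~Blanc-Renaudie, N.~Broutin, and A.~Nachmias. The scaling limit of critical hypercube percolation. arXiv:2401.16365.

\bibitem{BCHSS1} C.~Borgs, J.~Chayes, R.~van der Hofstad, G.~Slade, and J.~Spencer. Random subgraphs of finite graphs. I. The scaling window under the triangle condition. \emph{Random Structures Algorithms}, 27:137--184, 2005.

\bibitem{BCHSS2} C.~Borgs, J.~Chayes, R.~van der Hofstad, G.~Slade, and J.~Spencer. Random subgraphs of finite graphs. II. The lace expansion and the triangle condition. \emph{Ann. Probab.}, 33:1886--1944, 2005.

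\bibitem{FHHH} L.~Federico, R.~van der Hofstad, F.~den Hollander, and T.~Hulshof. Expansion of percolation critical points for Hamming graphs. arXiv:1701.02099.

\bibitem{HH} M.~Heydenreich and R.~van der Hofstad. \emph{Progress in High-Dimensional Percolation and Random Graphs}. Springer, 2017.

\bibitem{HS05} R.~van der Hofstad and G.~Slade. Asymptotic expansions in $n^{-1}$ for percolation critical values on the $n$-cube and $\mathbb Z^n$. \emph{Random Structures Algorithms}, 27:331--357, 2005.

\bibitem{HS06} R.~van der Hofstad and G.~Slade. Expansion in $n^{-1}$ for percolation critical values on the $n$-cube and $\mathbb Z^n$: the first three terms. \emph{Combin. Probab. Comput.}, 15:695--713, 2006.

\bibitem{Hut} T.~Hutchcroft. On the derivation of mean-field percolation critical exponents from the triangle condition. \emph{J. Stat. Phys.}, 189, 2022. arXiv:2106.06400.

\bibitem{JW} S.~Janson and L.~Warnke. On the critical probability in percolation. \emph{Electron. J. Probab.}, 23, no.~1, 2018.

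\bibitem{LS} V.~P.~Leonov and A.~N.~Shiryaev. On a method of calculation of semi-invariants. \emph{Theory Probab. Appl.}, 4:319--329, 1959.

\bibitem{ML} A.~Martin-L\"of. The final size of a nearly critical epidemic, and the first passage time of a Wiener process to a parabolic barrier. \emph{J. Appl. Probab.}, 35:671--682, 1998.

\bibitem{PSV} G.~C.~Papanicolaou, D.~Stroock, and S.~R.~S.~Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III, 1977.
\end{thebibliography}

\end{document}
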